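\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\MTT}{\textsf{MTT}}
\newcommand{\MATT}{\textsf{MATT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ty}{\kw{Ty}}
\newcommand{\Tm}{\kw{Tm}}
\newcommand{\Nf}{\kw{Nf}}
\newcommand{\Ne}{\kw{Ne}}
\newcommand{\NfTy}{\kw{NfTy}}
\newcommand{\Cut}{\kw{Cut}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Bool}{\kw{Bool}}
\newcommand{\Id}{\kw{Id}}
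\newcommand{\Uni}{\kw{U}}
\newcommand{\El}{\kw{El}}
\newcommand{\code}{\kw{code}}
\newcommand{\open}{\kw{open}}
\newcommand{\shut}{\kw{shut}}
\newcommand{\up}{\kw{up}}
\newcommand{\wk}{\kw{p}}
\newcommand{\vz}{\kw{q}}
\newcommand{\vr}{\kw{v}}
\newcommand{\rfl}{{\uparrow}}
\newcommand{\rfy}{{\downarrow}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Normalization for Multimodal Type Theory with Strict Modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Gratzer's normalization theorem for the multimodal type theory \MTT{} to modal types with a
definitional $\eta$-law. Any collection of modalities in any mode theory may be made strict in this
sense, and no adjoints are required. The new neutral forms are given by a colimit over the ways of
cutting a context. By analyzing this colimit we show that conversion and type checking are decidable
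for Shulman's \MATT{} over every decidable mode theory and, with all modalities strict, for every
finite mode theory and for guarded recursion. In contrast with \MTT{}, decidability of the mode theory
is not enough in general: we give a finitely presented, poset-enriched counterexample.
\end{abstract}

\maketitle

\section{Introduction}

An $\eta$-law turns the rules of a connective into a universal property. For a modality, that property
identifies terms of a modal type with terms in a modified context. The eliminator which witnesses it has
a conclusion whose context is of a special shape, and substitutions cannot be pushed past it. General
modal type theories have therefore either given up the $\eta$-law or demanded extra structure on
contexts. We show that normalization needs neither concession, and we study what the $\eta$-law costs in
terms of decidability.

\subsection{Weak and strict modalities}

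The type theory \MTT{}~\cite{GKNB21} takes as a parameter a 2-category $\M$, the \emph{mode theory}.
Each 1-cell $\mu$ acts on contexts by a \emph{lock} $\Gamma\mapsto\Gamma.\mu$ and on types by a
\emph{weak} modal type $\ang{\mu\mid A}$, which is eliminated by pattern matching and has no $\eta$-law.
Gratzer~\cite[Section~6]{Gra26} proved that terms of \MTT{} are in bijection with normal forms for every
$\M$, and that conversion and type checking are decidable whenever $\M$ is.

A \emph{strict} modal type $\Box_\mu A$, or dependent right adjoint~\cite{BCM20}, is instead specified by
a natural bijection
\[
  \shut : \Tm(\Gamma.\mu,A)\;\cong\;\Tm(\Gamma,\Box_\mu A) : \open .
\]
Normalization is known for several dependent type theories with a single modality of this
kind~\cite{GSB19,HJP23}. For interacting strict modalities there are two general systems.
\textsf{FitchTT}~\cite{GCK22} requires each lock to be a parametric right adjoint. \MATT{}~\cite{Shu23}
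extends \MTT{} with $\Box_\mu$ when $\mu$ has a left adjoint in $\M$, and its normalization is left open
in that paper. We consider the extension of \MTT{} by $\Box_\mu$ for all $\mu$ in an \emph{arbitrary}
collection $\St$ of 1-cells.

\subsection{Normal forms up to sliding}

Let $f : A\to\Box_\mu B$ and $a:A$ be variables of $\Theta$. After weakening along some
$r:\Delta\to\Theta.\mu$, the term $\open(f\,a)[r]$ is stuck, and $\Delta$ need not determine a best choice
of $\Theta$. We therefore make no choice. A neutral form $\open(e;r)$ records $r$, and two such forms are
identified when they differ by sliding a weakening out of $e$ and into $r$:
\[
  \open(e[s];r)\;\approx\;\open(e;(s.\mu)\circ r).
\]
Here $r$ and $s$ only discard variables and apply 2-cells. Sliding leaves the underlying
$\beta$-normal, $\eta$-long tree of constructors unchanged, and we prove that it is the only
identification needed.

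Deciding conversion then amounts to searching for a zigzag of slides. With dependent types this is
delicate even when $\M$ is finite. The intermediate neutrals in a zigzag must be well typed, and checking
this calls for conversion again, at types which may be much larger than the terms being compared. We break
the circle by annotating normal forms with normal types, so that every comparison the search needs is
against a proper subtree.

\subsection{Contributions}

Our results are as follows.
\begin{enumerate}
\item For every $\M$ and $\St$, terms and types are in bijection with normal forms
  (Theorem~\ref{thm:norm}). Injectivity of type formers and canonicity follow.
\item Conversion and type checking are decidable under either of two conditions on the mode theory
  (Theorem~\ref{thm:dec}). They cover \MATT{} over any decidable mode theory, all finite mode theories,
  and guarded recursion (Corollaries~\ref{cor:matt} and~\ref{cor:finite}).
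\item There are decidable mode theories for which a single strict modality makes conversion undecidable
  (Theorem~\ref{thm:undec}). In particular, the quotient in (1) cannot in general be replaced by
  computable normal forms with decidable equality.
\end{enumerate}
When $\St=\emptyset$ the quotient is trivial and the first condition in (2) is vacuous, so we recover the
normalization and decidability theorems of \cite{Gra26}, including their extension to crisp identity
induction.

Section~\ref{sec:syntax} presents the theory and its normal forms. Sections~\ref{sec:comp}
and~\ref{sec:model} build a gluing model, from which Section~\ref{sec:norm} extracts the normalization
function. Section~\ref{sec:dec} treats decidability. We work in set theory with Grothendieck universes
$V_0\in V_1\in V_2$, where $V_0$ contains $\M$ and the natural numbers.

\section{A primer on \MTT{} with strict modalities}\label{sec:syntax}

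As in \cite{GKNB21,Gra26}, the type theory is a generalized algebraic theory. We specify it by describing
its models. Its syntax, taken up to definitional equality, is the initial model~\cite{Car86}.

\subsection{Contexts and substitutions}

Fix a strict 2-category $\M$, whose objects are called modes and whose 1-cells are called modalities. We
write $\mu\nu$ for composition of modalities, $\circ$ for vertical composition, and $*$ for horizontal
composition and whiskering.

A model has a category of contexts with a terminal object $\one$ at each mode, and these form a strict
2-functor $\M^{\mathrm{coop}}\to\mathbf{Cat}$. Thus $\mu:n\to m$ sends a context $\Gamma$ at $m$ to
$\Gamma.\mu$ at $n$, we have $\Gamma.1=\Gamma$ and $\Gamma.\mu.\nu=\Gamma.(\mu\nu)$, and
$\alpha:\nu\Rightarrow\mu$ gives a natural \emph{key} $\{\alpha\}:\Gamma.\mu\to\Gamma.\nu$. There are
presheaves of types $\Ty(\Gamma)$ and terms $\Tm(\Gamma,A)$.

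For $A\in\Ty(\Gamma.\mu)$ there is a context $\Gamma.(\mu\mid A)$, with a substitution $\wk$ to $\Gamma$
and a term $\vz\in\Tm(\Gamma.(\mu\mid A).\mu,A[\wk.\mu])$. The map
$\delta\mapsto(\wk\circ\delta,\vz[\delta.\mu])$ is a bijection from substitutions
$\Delta\to\Gamma.(\mu\mid A)$ to pairs of $\gamma:\Delta\to\Gamma$ and
$M\in\Tm(\Delta.\mu,A[\gamma.\mu])$. We write $\ang{\gamma,M}$ for its inverse, and
$\gamma^+=\ang{\gamma\circ\wk,\vz}$ for the \emph{lift} of $\gamma$.

\subsection{Connectives}\label{sec:conn}

All operations below commute with substitution. Along $\gamma$, an argument under a lock is reindexed by
$\gamma.\mu$ and an argument under a binder by $\gamma^+$.

\subsubsection*{Negative types}
There are types $\Pi_\mu(A,B)$, $\Sigma(A,B)$ and, for $\mu\in\St$, $\Box_\mu A$, with bijections
\begin{align*}
  \kw{lam} &: \Tm(\Gamma.(\mu\mid A),B)\cong\Tm(\Gamma,\Pi_\mu(A,B)),\\
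  \kw{pair} &: \textstyle\sum_{M\in\Tm(\Gamma,A)}\Tm(\Gamma,B[\ang{\id,M}])\cong\Tm(\Gamma,\Sigma(A,B)),\\
  \shut &: \Tm(\Gamma.\mu,A)\cong\Tm(\Gamma,\Box_\mu A).
\end{align*}
We put $\kw{app}(M,N)=\kw{lam}^{-1}(M)[\ang{\id,N}]$, $(\kw{fst},\kw{snd})=\kw{pair}^{-1}$ and
$\open=\shut^{-1}$.

\subsubsection*{Positive types}
There is a type $\Bool$ with constructors $\kw{tt}$ and $\kw{ff}$, and a type $\Id(A,M,N)$ with
constructor $\kw{refl}$. For $A\in\Ty(\Gamma.\mu)$ there is a type $\ang{\mu\mid A}$ with constructor
$\kw{mod}:\Tm(\Gamma.\mu,A)\to\Tm(\Gamma,\ang{\mu\mid A})$. Their eliminators depend on a \emph{framing}
modality $\nu$ and share one pattern. Each row of the following table gives telescopes $I$ and $F_j$ over
$\Gamma$, written with named variables, and substitutions $k_j:\Gamma.F_j\to\Gamma.I$ over $\Gamma$.
\begin{equation}\label{eq:table}
\begin{array}{l|l|l|l}
\text{parameter} & I & F_j & k_j\\\hline
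\text{none} & z:_\nu\Bool & \text{empty};\ \text{empty} & \kw{tt};\ \kw{ff}\\
A\in\Ty(\Gamma.\nu\mu) & z:_\nu\ang{\mu\mid A} & x:_{\nu\mu}A & \kw{mod}(x)\\
A\in\Ty(\Gamma.\nu) & x:_\nu A,\ y:_\nu A,\ z:_\nu\Id(A,x,y) & x:_\nu A & (x,x,\kw{refl}(x))
\end{array}
\end{equation}
Given $C\in\Ty(\Gamma.I)$, branches $b_j\in\Tm(\Gamma.F_j,C[k_j])$ and a section
$\iota:\Gamma\to\Gamma.I$, there is a term $\kw{elim}(C,\vec b,\iota)\in\Tm(\Gamma,C[\iota])$. It
satisfies $\kw{elim}(C,\vec b,k_j\circ\phi)=b_j[\phi]$ for each section $\phi:\Gamma\to\Gamma.F_j$.

\subsubsection*{The universe}
We use the weak Tarski universe of \cite{Gra26}: a type $\Uni$, and a type $\El(c)$ for each
$c\in\Tm(\Gamma,\Uni)$. Each negative or positive type former $K$ has a code former $\hat K$, whose
arguments are those of $K$ with every type replaced by a term of $\Uni$. Writing $\El\,\vec c$ for the
result of applying $\El$ to these terms, there is a bijection
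$\kw{dec}:\Tm(\Gamma,\El(\hat K(\vec c)))\cong\Tm(\Gamma,K(\El\,\vec c))$ with inverse $\kw{enc}$.

\begin{defi}
A \emph{signature} consists of $\M$, the collection $\St$ of strict modalities,\footnote{We allow $\St$
to list a modality more than once; each occurrence then has its own type former.} and a choice of which
variable annotations, products $\Pi_\mu$, weak modal types, framings and code formers to admit. Identity
annotations, and everything mentioned by an admitted rule, must be admitted. Unless we say otherwise,
everything is admitted.

A signature is \emph{decidable} if its modes, modalities and 2-cells are coded by decidable sets of
numbers with decidable equality, boundaries, identities and compositions are computable, and $\St$ and the
admitted rules are decidable.
\end{defi}

\begin{exa}\label{ex:matt}
The \MTT{} of \cite{Gra26} has $\St=\emptyset$ and only identity framings for $\Bool$ and $\Id$. Crisp
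identity induction admits all framings for $\Id$.

\MATT{}~\cite{Shu23} restricts annotations, products, weak modal types and framings in a way our
signatures allow. For certain adjunctions $\lambda\dashv\mu$ in $\M$, with unit $\eta$ and counit
$\epsilon$, it adds a type with the formation and introduction rules of $\Box_\mu$. Its eliminator sends
$M\in\Tm(\Gamma.\lambda,\Box_\mu A)$ to $M@\lambda\in\Tm(\Gamma,A[\{\epsilon\}])$, subject to $\beta$- and
$\eta$-laws. As observed in \cite{GCK22}, such rules say exactly that $\shut$ is invertible. Indeed, the
definitions $M@\lambda=\open(M)[\{\epsilon\}]$ and $\open(M)=M[\{\eta\}]@\lambda$ are mutually inverse by
the triangle identities. So \MATT{}, over the connectives above, is given by a signature.
\end{exa}

We fix a signature. Contexts, types and terms are those of the initial model unless stated otherwise.

\begin{lem}\label{lem:cx}
Every context can be written uniquely as
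\begin{equation}\label{eq:cx}
  \Delta=\one.\kappa_0.(\mu_1\mid A_1).\kappa_1\cdots(\mu_l\mid A_l).\kappa_l .
\end{equation}
\end{lem}
\begin{proof}
Form a model whose contexts are formal lists of this shape, with the substitutions, types and terms of the
contexts they denote. A lock is composed onto $\kappa_l$, and context extension appends an entry and an
identity lock. Denotation $d$ is a morphism to the initial model, so the morphism $w$ given by initiality
satisfies $dw=\id$. Hence $w$ is the identity on types, and $wd=\id$ follows by induction on lists.
\end{proof}

\subsection{Thinnings}

For $\Delta$ as in \eqref{eq:cx}, let $\Delta_i$ be the prefix ending with $(\mu_i\mid A_i)$, and let
$\Delta_0=\one$. Put $\kappa_{[i,j)}=\kappa_i\cdots\kappa_{j-1}$ and $\kappa_{\ge i}=\kappa_{[i,l+1)}$.
Locked copies of $\wk$ compose to substitutions $\pi:\Delta_j.\kappa_j\to\Delta_i.\kappa_{[i,j+1)}$. When
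$j=l$ we write $\pi_i:\Delta\to\Delta_i.\kappa_{\ge i}$.

\begin{defi}
Let $\Theta=\one.\lambda_0.(\nu_1\mid B_1)\cdots(\nu_k\mid B_k).\lambda_k$. A \emph{thinning}
$r:\Delta\to\Theta$ consists of indices $0=f(0)<f(1)<\dots<f(k+1)=l+1$ and 2-cells
$\alpha_j:\lambda_j\Rightarrow\kappa_{[f(j),f(j+1))}$ for $0\le j\le k$, subject to a typing condition. To
state it, define substitutions $r_j:\Delta_{f(j)}\to\Theta_j$ recursively by
\begin{equation}\label{eq:thin}
  r_0=\id,\qquad \bar r_j=(r_j.\lambda_j)\circ\{\alpha_j\}\circ\pi,\qquad r_{j+1}=\bar r_j^{\,+}.
\end{equation}
For $j<k$ we require entry $f(j+1)$ of $\Delta$ to be $(\nu_{j+1}\mid B_{j+1}[\bar r_j.\nu_{j+1}])$, so
that $r_{j+1}$ has the stated domain. The \emph{decoding} of $r$ is $|r|=\bar r_k$. We abbreviate $M[|r|]$
to $M[r]$.
\end{defi}

\begin{lem}\label{lem:thin}
Contexts at $m$ and thinnings form a category $\W_m$. These categories form a strict 2-functor, and
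decoding is strictly 2-natural. There are thinnings $\wk$ and $r^+$ decoding to $\wk$ and $|r|^+$; lifting
is functorial and $\wk\circ r^+=r\circ\wk$. Every thinning is built from identities, $\wk$ and keys by
composition, locks and lifts.
\end{lem}
\begin{proof}
Write $\alpha_{\ge j}=\alpha_j*\dots*\alpha_k$. Descending induction on $j$, using
$\wk\circ\gamma^+=\gamma\circ\wk$ and the naturality and horizontal composition of keys, gives
\begin{equation}\label{eq:proj}
  \pi_j\circ|r|=(r_j.\lambda_{\ge j})\circ\{\alpha_{\ge j}\}\circ\pi_{f(j)}.
\end{equation}
The composite of $r$ with $s=(g,\vec\beta):\Theta\to\Xi$ has indices $f\circ g$ and 2-cells
$(\alpha_{g(j)}*\dots*\alpha_{g(j+1)-1})\circ\beta_j$. Apply \eqref{eq:proj} to the truncations of $r$ and
use the naturality of $\{\beta_j\}$. By induction on $j$ we obtain the typing condition,
$(s\circ r)_j=s_j\circ r_{g(j)}$, and finally $|s\circ r|=|s|\circ|r|$.

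The thinning $r.\mu$ whiskers the last 2-cell of $r$ by $\mu$. The key $\{\alpha\}$ has last 2-cell
$\kappa_l*\alpha$ and identities elsewhere. The thinning $\wk$ omits the last variable and has identity
2-cells, and $r^+$ extends $r$ by the new variable and an identity 2-cell. The required equations follow
from the 2-category laws of $\M$. Finally, \eqref{eq:thin} can be read as an expression for $r$ itself in
terms of these operations.
\end{proof}

\subsection{Normal and neutral forms}

We first define type trees $\tau$, normal trees $u$ and neutral trees $e$:
\begin{align*}
\tau &::= \Pi_\mu(\tau,\tau)\mid\Sigma(\tau,\tau)\mid\Box_\mu\tau\mid\Bool\mid\ang{\mu\mid\tau}
  \mid\Id(\tau,u,u)\mid\Uni\mid\El(u)\\
u &::= \kw{lam}(u)\mid\kw{pair}(u,u)\mid\shut(u)\mid\kw{enc}(u)\mid\kw{tt}\mid\kw{ff}\mid\kw{mod}(u)
  \mid\kw{refl}(u)\mid\hat K(\vec u)\mid\up(\tau,e)\\
e &::= \vr_i^\alpha\mid\kw{app}(e,u)\mid\kw{fst}(e)\mid\kw{snd}(e)\mid\kw{dec}(e)
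  \mid\kw{elim}(\tau,\vec u,e)\mid\open_\mu(e;r)
\end{align*}
Trees form an inductive family. A tree $t$ is indexed by a context and by its \emph{decoding} $|t|$, which
is a type or a term of a specified type.

Each constructor other than $\vr$, $\up$ and $\open$ mirrors an operation of Section~\ref{sec:conn}. Its
node stores all arguments of that operation, including the \emph{hidden} ones that the grammar omits, as
elements of the initial model. For each displayed argument it has a child decoding to that argument, in
the context and at the type the operation prescribes. The node decodes to the result of the operation. In
$\kw{elim}$, the child $e$ stands for the last component of $\iota$. The three remaining constructors are
as follows, in a context $\Delta$ as in \eqref{eq:cx}.
\begin{itemize}
\item For $\alpha:\mu_i\Rightarrow\kappa_{\ge i}$, the tree $\vr_i^\alpha$ decodes to
  $\vz[\{\alpha\}\circ\pi_i]$. We write $\vr$ for the last variable of $\Delta.(\mu\mid A).\mu$ with the
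  identity 2-cell.
\item If $e$ has type $|\tau|$ and $\tau$ is \emph{inert}, then $\up(\tau,e)$ decodes to $|e|$. Here $\tau$
  is inert if its root is a positive type former or $\Uni$, or if it has the form $\El(\up(\Uni,e'))$.
\item If $e$ has type $\Box_\mu A$ in $\Theta$ and $r:\Delta\to\Theta.\mu$ is a thinning, then
  $\open_\mu(e;r)$ has type $A[r]$ and decodes to $\open(|e|)[r]$.
\end{itemize}

Thinnings act on trees. For $r=(f,\vec\alpha)$ we put
\[
  \vr_j^\beta[r]=\vr_{f(j)}^{\alpha_{\ge j}\circ\beta},\qquad \open(e;r')[r]=\open(e;r'\circ r).
\]
At any other node we reindex the stored arguments and the children, using $r.\mu$ under locks and $r^+$
under binders. By induction this action is functorial and $|t[r]|=|t|[r]$; the case of variables is
\eqref{eq:proj}. Note that $\vr[r^+.\mu]=\vr$ and $\vr_i^\alpha=\vr[\{\alpha\}\circ\pi_i]$.

\begin{defi}
Let $\approx$ be the least congruence on trees containing the \emph{slides}
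\begin{equation}\label{eq:slide}
  \open_\mu(e[s];r)\approx\open_\mu(e;(s.\mu)\circ r)
\end{equation}
for all thinnings $s:\Theta'\to\Theta$ and $r:\Delta\to\Theta'.\mu$. \emph{Normal types}, \emph{normal
forms} and \emph{neutral forms} are the $\approx$-classes of the three kinds of trees. They form sets
$\NfTy(\Delta)$, $\Nf(\Delta,A)$ and $\Ne(\Delta,A)$.
\end{defi}

The two sides of \eqref{eq:slide} have the same type and decoding, because $\open$ is natural. So it makes
sense to exchange them inside a tree, and decoding descends to classes. Thinnings send slides to slides,
so their action descends too.

The \emph{skeleton} of a tree retains only the names of its constructors and the modalities indexing them.
Stored arguments, thinnings, and the positions and 2-cells of variables are erased.

\begin{lem}\label{lem:inv}
Skeletons are invariant under thinnings and under $\approx$. Two trees whose root is not $\open$ are
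equivalent if and only if their roots store the same data and their children are equivalent.
\end{lem}
\begin{proof}
The action of a thinning changes no constructor, so neither does a slide. An equivalence is a chain of
slides applied to subtrees, and a slide applies at the root only if the root is $\open$.
\end{proof}

\section{Computability structures}\label{sec:comp}

This section interprets each connective over a single context. We use proof-relevant predicates in the
style of Coquand~\cite{Coq19}. Apart from Lemma~\ref{lem:box}, the constructions are external versions of
those in \cite[Section~5]{Gra26}, adapted to our normal forms.

\subsection{Semantic types and families}

\begin{defi}
A \emph{predicate} over $A\in\Ty(\Delta)$ is a presheaf $P$ on $\W_m/\Delta$ with maps
\[
  \Ne(\Theta,A[r])\xrightarrow{\ \rfl\ }P(r)\xrightarrow{\ \rfy\ }\Nf(\Theta,A[r]),
\]
natural in $r:\Theta\to\Delta$, such that $|\rfy\rfl e|=|e|$. For $a\in P(r)$ we put $|a|=|\rfy a|$.

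A \emph{semantic type} $T$ at $\Delta$ is a normal type $T.\code$ together with a $V_1$-valued predicate
over $|T|=|T.\code|$. A \emph{semantic code} $c$ is a normal form $c.\code\in\Nf(\Delta,\Uni)$ together
with a $V_0$-valued predicate over $\El(|c.\code|)$.
\end{defi}

Predicates restrict along thinnings by composition, so semantic types form a $V_2$-valued presheaf $\T$ on
each $\W_m$. We write $a:T$ for $a\in P(\id)$. Then $P(r)$ is the set of elements of $T[r]$, and the pairs
$(T,a)$ form a presheaf $\widetilde\T$.

To treat binders, let $\Phi$ be a \emph{semantic telescope} at $\Delta$. By this we mean either a single
entry $(\mu\mid T)$ with $T\in\T(\Delta.\mu)$, or a telescope from \eqref{eq:table} whose parameter is a
semantic type and whose entries are formed by Lemma~\ref{lem:pos} below. An \emph{instance} of $\Phi$ at
$\Theta$ is a thinning $r:\Theta\to\Delta$ with a list $\vec a$ of elements of the entries restricted
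along $r$. For a single entry this means $a:T[r.\mu]$.

Instances form a presheaf, and $(r,\vec a)$ decodes to $\ang{|r|,|\vec a|}:\Theta\to\Delta.|\Phi|$. The
\emph{generic instance} lives at $\Delta.|\Phi|$ and consists of the weakening and the variables of
$|\Phi|$ under $\rfl$. For a single entry it is $(\wk,\rfl\vr)$. It decodes to the identity.

\begin{defi}
A \emph{family of types} over $\Phi$ is a natural map $S$ from instances to $\T$ such that
$|S(r,\vec a)|=|S^\circ|[\ang{|r|,|\vec a|}]$, where $S^\circ$ is the value at the generic instance. A
\emph{family of elements} of $S$ is a natural assignment $f(r,\vec a):S(r,\vec a)$ such that
$|f(r,\vec a)|=|f^\circ|[\ang{|r|,|\vec a|}]$. Their decodings are $|S^\circ|$ and $|f^\circ|$.
\end{defi}

Families restrict by $S[s](r,\vec a)=S(s\circ r,\vec a)$. Since $\wk\circ s^+=s\circ\wk$ and
$\vr[s^+.\mu]=\vr$, we have
\begin{equation}\label{eq:gen}
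  S[s]^\circ=S^\circ[s^+],\qquad f[s]^\circ=f^\circ[s^+],
\end{equation}
where $s$ is lifted once for each entry of $\Phi$.

\subsection{Type connectives}

A construction on semantic types, elements and families \emph{lifts} an operation of the theory if it
commutes with restriction and with decoding. In each construction we describe the elements at $\Delta$. The
value of the predicate at $r$ is the same description applied to the data restricted along $r$. With this
convention and \eqref{eq:gen}, the type formers below commute strictly with restriction.

\begin{lem}\label{lem:box}
The former $\Box_\mu$ lifts to semantic types. The elements of $\Box_\mu T$ are the elements of $T$, and
this identification lifts $\shut$.
\end{lem}
\begin{proof}
Let $T\in\T(\Delta.\mu)$. The code of $\Box_\mu T$ is $\Box_\mu(T.\code)$. Its predicate sends $r$ to the
set of elements of $T[r.\mu]$, and a thinning $s$ acts as $s.\mu$. Define
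\[
  \rfy a=\shut(\rfy_T a),\qquad \rfl e=\rfl_T\,\open(e;\id).
\]
The first map is natural by definition of the action on trees. The second is natural by \eqref{eq:slide}:
\[
  (\rfl e)[s]=\rfl_{T[s.\mu]}\,\open(e;s.\mu)=\rfl_{T[s.\mu]}\,\open(e[s];\id)=\rfl(e[s]).
\]
Finally, $|\rfy\rfl e|=\shut(\open(|e|))=|e|$.
\end{proof}

\begin{lem}\label{lem:pi}
The formers $\Pi_\mu$ and $\Sigma$ lift to semantic types. The elements of $\Pi_\mu(T,S)$ are the families
of elements of $S$, and those of $\Sigma(T,S)$ are the pairs of $a:T$ and $b:S(\id,a)$. These
identifications lift $\kw{lam}$ and $\kw{pair}$.
\end{lem}
\begin{proof}
The codes are $\Pi_\mu(T.\code,S^\circ.\code)$ and $\Sigma(T.\code,S^\circ.\code)$. Define
\begin{align*}
  \rfy f&=\kw{lam}(\rfy f^\circ), & (\rfl e)(r,a)&=\rfl_{S(r,a)}\,\kw{app}(e[r],\rfy a),\\
  \rfy(a,b)&=\kw{pair}(\rfy a,\rfy b), & \rfl e&=(a,\rfl_{S(\id,a)}\,\kw{snd}(e))
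  \quad\text{where } a=\rfl_T\,\kw{fst}(e).
\end{align*}
These maps are natural, using \eqref{eq:gen} for $\rfy f$. For products,
$|(\rfl e)(r,a)|=\kw{lam}^{-1}(|e|)[\ang{|r|,|a|}]$. So $\rfl e$ is a family with decoding
$\kw{lam}^{-1}(|e|)$, and $|\rfy\rfl e|=|e|$. For sums,
$|\rfy\rfl e|=\kw{pair}(\kw{fst}(|e|),\kw{snd}(|e|))=|e|$.
\end{proof}

\begin{lem}\label{lem:pos}
The positive type formers and their constructors lift.
\end{lem}
\begin{proof}
The codes of $\Bool$, $\ang{\mu\mid T}$ and $\Id(T,a,b)$ are $\Bool$, $\ang{\mu\mid T.\code}$ and
$\Id(T.\code,\rfy a,\rfy b)$. In each case, writing $\tau$ for the code, the set of elements is a disjoint
union. It contains an element $\kw{ne}(e)$ for each $e\in\Ne(\Delta,|\tau|)$, and we set
$\rfl e=\kw{ne}(e)$ and $\rfy\kw{ne}(e)=\up(\tau,e)$. The other elements are the following
\emph{constructor elements}.
\begin{itemize}
\item In $\Bool$ there are $\kw{tt}$ and $\kw{ff}$, which $\rfy$ sends to the normal forms of the same
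  names.
\item In $\ang{\mu\mid T}$ there is $\kw{mod}(a)$ for each $a:T$, with $\rfy\kw{mod}(a)=\kw{mod}(\rfy a)$.
\item In $\Id(T,a,b)$ there is one element $\kw{refl}(a)$ if $a=b$, and none otherwise, with
  $\rfy\kw{refl}(a)=\kw{refl}(\rfy a)$.
\end{itemize}
Restriction acts within each summand, so all these maps are natural.
\end{proof}

\begin{lem}\label{lem:elim}
The eliminators of positive types lift, and the lifts satisfy the computation rules.
\end{lem}
\begin{proof}
The constructor elements make each $k_j$ a natural map from instances of $F_j$ to instances of $I$, lying
over the substitution $k_j$. Let $C$ be a family of types over $I$, let $b_j$ be families of elements of
$C\circ k_j$, and let $\iota=(\id,\vec a)$ be an instance of $I$. If the last element of $\vec a$ is a
constructor element, then $\iota=k_j(\phi)$ for a unique $j$ and a unique instance $\phi$ of $F_j$. We may
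therefore define
\[
  \kw{elim}(C,\vec b,\iota)=
  \begin{cases}
    b_j(\phi) & \text{if }\iota=k_j(\phi),\\
    \rfl_{C(\iota)}\,\kw{elim}(C^\circ.\code,(\rfy b_j^\circ)_j,e) & \text{if $\vec a$ ends in }\kw{ne}(e).
  \end{cases}
\]
Restriction preserves the case distinction, and it commutes with both clauses by \eqref{eq:gen}. The first
clause has the correct decoding by the computation rule of the theory, and the second because
$|\rfl e'|=|e'|$. The first clause is also the required computation rule.
\end{proof}

\begin{lem}\label{lem:uni}
The operations $\Uni$, $\El$ and $\hat K$ lift. The types $\El(\hat K(\vec c))$ and $K(\El\,\vec c)$ have
the same elements, and this identification lifts $\kw{dec}$.
\end{lem}
\begin{proof}
The semantic type $\Uni$ has code $\Uni$. Its elements are the semantic codes, which form a set in $V_1$,
and $\rfy c=c.\code$. The semantic code $\rfl e$ has code $\up(\Uni,e)$. Its predicate is
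$r\mapsto\Ne(\Theta,\El(|e|)[r])$, with $\rfl e'=e'$ and $\rfy e'=\up(\El(\up(\Uni,e[r])),e')$. The
semantic type $\El(c)$ has code $\El(c.\code)$ and the predicate of $c$.

Given arguments $\vec c$ for $\hat K$, let $T=K(\El\,\vec c)$. Its predicate is $V_0$-valued, since the
syntax lies in $V_0$ and the preceding lemmas use only sums, products and subsets indexed in $V_0$. The
code of $\hat K(\vec c)$ is the constructor $\hat K$ applied to the normal forms $\rfy c_i$, or
$\rfy c_i^\circ$ where $c_i$ is a family. Its predicate has the same presheaf as $T$, with
$\rfl e=\rfl_T\,\kw{dec}(e)$ and $\rfy a=\kw{enc}(\rfy_T a)$. These maps are natural, and
$|\rfy\rfl e|=\kw{enc}(\kw{dec}(|e|))=|e|$.
\end{proof}

\section{The normalization model}\label{sec:model}

We next assemble these constructions into a model. Its contexts should be presheaves on $\W_m$, with locks
acting by left Kan extension. Kan extension is only pseudofunctorial, so we apply locks formally. This is
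a standard way of strictifying a pseudofunctor; compare~\cite{Pow89}.

\subsection{Environments}

Presheaves in this section are $V_2$-valued. Precomposition $(\mu^*Y)(\Delta)=Y(\Delta.\mu)$ is strictly
2-functorial in $\mu$, and $\mu^*$ has a left adjoint $\mu_!$.

\begin{defi}
A \emph{formal presheaf} at $m$ is a pair $\X=(X,\lambda)$ of a modality $\lambda:m\to o$ and a presheaf
$X$ on $\W_o$. For a presheaf $Y$ on $\W_m$, let $\Map(\X,Y)=\Hom(X,\lambda^*Y)$. A morphism $\X\to\X'$ is
a natural transformation $\Map(\X',-)\to\Map(\X,-)$.
\end{defi}

Put $\X.\mu=(X,\lambda\mu)$, so that $\Map(\X.\mu,Y)=\Map(\X,\mu^*Y)$. Locks act on morphisms by
whiskering with $\mu^*$, and the key of $\alpha:\nu\Rightarrow\mu$ is induced by $\nu^*\to\mu^*$. This makes
formal presheaves a strict 2-functor on $\M^{\mathrm{coop}}$.

An \emph{environment} of $\X$ at $\Delta$ is an element of $(\lambda_!X)(\Delta)$, where we take $1_!X=X$.
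Since $\lambda_!X$ corepresents $\Map(\X,-)$, an element of $\Map(\X,Y)$ is a natural map from
environments to $Y$, and a morphism $\X\to\X'$ is a natural map between environments.

\begin{lem}\label{lem:env}
An environment $x$ of $\X$ at $\Delta$ induces an environment $x.\mu$ of $\X.\mu$ at $\Delta.\mu$, with the
following properties.
\begin{enumerate}
\item Sending $h$ to $x\mapsto h(x.\mu)$ is a bijection from $\Map(\X.\mu,Y)$ to the natural maps from
  environments of $\X$ to $\mu^*Y$.
\item We have $x.1=x$, $x.\mu.\nu=x.(\mu\nu)$ and $x[r].\mu=(x.\mu)[r.\mu]$.
\item We have $(g.\mu)(x.\mu)=g(x).\mu$ for $g:\X\to\X'$, and $\{\alpha\}(x.\mu)=(x.\nu)[\{\alpha\}]$ for
  $\alpha:\nu\Rightarrow\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
By the Yoneda lemma, $x$ amounts to a family of maps $\Map(\X,Y)\to Y(\Delta)$ natural in $Y$. Its
components at the presheaves $\mu^*Y$ are maps $\Map(\X.\mu,Y)\to Y(\Delta.\mu)$, and these define $x.\mu$.
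Then (1) restates the equation $\Map(\X.\mu,Y)=\Map(\X,\mu^*Y)$. The last equation of (3) is the
naturality of $x$ at $\nu^*Y\to\mu^*Y$. The other equations hold by definition of whiskering.
\end{proof}

\subsection{The glued model}

\begin{thm}\label{thm:model}
There is a model $\mathcal G$ of the theory, described below, whose first projection is a morphism of
models to the syntax.
\end{thm}
\begin{proof}
The sorts are interpreted as follows.
\begin{itemize}
\item A context consists of a syntactic context $\Gamma$, a formal presheaf $\X$, and a natural map sending
  each environment $x$ at $\Delta$ to a substitution $|x|:\Delta\to\Gamma$.
\item A substitution is a pair $(\gamma,g)$ with $|g(x)|=\gamma\circ|x|$.
\item A type is a pair $(A,T)$ with $T\in\Map(\X,\T)$ and $|T(x)|=A[|x|]$.
\item A term of $(A,T)$ is a pair $(M,t)$ with $t\in\Map(\X,\widetilde\T)$, $t(x):T(x)$ and
  $|t(x)|=M[|x|]$.
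\end{itemize}
Substitution acts by composition. The terminal context is $\one$ with the terminal presheaf.

\emph{Locks.} We lock both components and set $|x.\mu|=|x|.\mu$. By Lemma~\ref{lem:env}(1) this determines
the decoding of all environments of $\X.\mu$, and equations between maps out of $\X.\mu$ may be checked at
the environments $x.\mu$. The context equations follow from Lemma~\ref{lem:env}(2). Locked substitutions
and keys are substitutions of $\mathcal G$ by Lemma~\ref{lem:env}(3):
\[
  |(g.\mu)(x.\mu)|=(\gamma\circ|x|).\mu=(\gamma.\mu)\circ|x.\mu|,\qquad
  |\{\alpha\}(x.\mu)|=(|x|.\nu)\circ\{\alpha\}=\{\alpha\}\circ|x.\mu|.
\]
The 2-functor laws hold in each component.

\emph{Context extension.} Let $(A,T)$ be a type over the $\mu$-lock of $(\Gamma,\X)$. The extended context
is $\Gamma.(\mu\mid A)$ with the formal presheaf $(X',1)$, where $X'(\Delta)$ consists of the pairs $(x,a)$
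of an environment $x$ of $\X$ at $\Delta$ and $a:T(x.\mu)$. Set
\[
  |(x,a)|=\ang{|x|,|a|},\qquad \wk(x,a)=x,\qquad \vz((x,a).\mu)=a,\qquad \ang{g,t}(y)=(g(y),t(y.\mu)).
\]
The universal property follows from Lemma~\ref{lem:env}(1) and (3).

\emph{Connectives.} An environment $x$ turns the arguments of an operation into the data used in
Section~\ref{sec:comp}. A type or term over $\X.\mu$ is evaluated at $x.\mu$. A type or term $S$ over an
extension of $\X$ by a telescope gives the family $(r,\vec a)\mapsto S(x[r],\vec a)$. We interpret each
type former, code former, positive constructor and positive eliminator at $x$ by applying its lift to these
data. The result is natural in $x$ and has the right decoding, because lifts commute with restriction and
decoding. It is stable under a substitution $(\gamma,g)$, because by Lemma~\ref{lem:env}(3) the data of the
reindexed arguments at $y$ are the data of the original arguments at $g(y)$. The computation rules hold at
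each $x$ by Lemma~\ref{lem:elim}.

It remains to give four bijections. A term of $\Box_\mu T$ naturally assigns to each $x$ an element of
$T(x.\mu)$. By Lemma~\ref{lem:env}(1) this is the same as a term of $T$ over $\X.\mu$, which interprets
$\shut$. A term $t$ over an extended context corresponds to the term $f$ of the product given by
$f(x)(r,a)=t(x[r],a)$, with inverse $t(x,a)=f(x)(\id,a)$. This interprets $\kw{lam}$. The bijections
$\kw{pair}$ and $\kw{dec}$ are given at each $x$ by Lemmas~\ref{lem:pi} and~\ref{lem:uni}. All four commute
with substitution for the reason just given. They lie over their syntactic counterparts by
Lemmas~\ref{lem:box}, \ref{lem:pi} and~\ref{lem:uni}.
\end{proof}

\section{The normalization algorithm}\label{sec:norm}

By initiality, the projection from $\mathcal G$ has a section which is a morphism of models. We write
$\sem{-}$ for its second component.

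\subsection{The normalization function}

By recursion on \eqref{eq:cx}, define an environment $\rho_\Delta$ of $\sem\Delta$ at $\Delta$ with
$|\rho_\Delta|=\id$. There is only one choice for $\rho_\one$, and we put
\[
  \rho_{\Delta.\mu}=\rho_\Delta.\mu,\qquad \rho_{\Delta.(\mu\mid A)}=(\rho_\Delta[\wk],\rfl\vr).
\]
The first clause is consistent with the context equations by Lemma~\ref{lem:env}(2). For a type or term
$Z$ in $\Delta$, write $Z^*=\sem Z(\rho_\Delta)$. Then $|Z^*|=Z$. We define
\[
  \kw{nf}(M)=\rfy_{A^*}M^*\quad\text{for }M\in\Tm(\Delta,A),\qquad \kw{nfty}(A)=A^*.\code .
\]

\begin{lem}\label{lem:nat}
For every thinning $r:\Delta\to\Theta$ we have $\sem{|r|}(\rho_\Delta)=\rho_\Theta[r]$. Consequently
$Z[r]^*=Z^*[r]$.
\end{lem}
\begin{proof}
We use the generators of Lemma~\ref{lem:thin}. The claim is immediate for identities and $\wk$. For keys
and locks it follows from Lemma~\ref{lem:env}(2) and (3). For composites it follows from the naturality of
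$\sem{|r|}$. For a lift,
\[
  \sem{|r|^+}(\rho_\Delta[\wk],\rfl\vr)=(\rho_\Theta[r\circ\wk],\rfl\vr)=(\rho_\Theta[\wk],\rfl\vr)[r^+],
\]
by the induction hypothesis, $\wk\circ r^+=r\circ\wk$ and $\vr[r^+.\mu]=\vr$.
\end{proof}

\begin{lem}\label{lem:tight}
For all trees $\tau$, $u$ and $e$, the following hold, where a tree stands for its class and $\rfl$ and
$\rfy$ are those of $A^*$ for the type $A$ of the tree:
\[
  |\tau|^*.\code=\tau,\qquad \rfy|u|^*=u,\qquad |e|^*=\rfl e .
\]
\end{lem}
\begin{proof}
Since $\sem-$ is a morphism of models, $(-)^*$ sends each operation to its lift. An argument $Z$ over
$\Delta$ or $\Delta.\mu$ contributes $Z^*$. An argument $Z$ under binders contributes the family
$Z^\bullet(r,\vec a)=\sem Z(\rho_\Delta[r],\vec a)$, which satisfies
\begin{equation}\label{eq:fam}
  (Z^\bullet)^\circ=Z^*,\qquad Z^\bullet(\id,\vec M^*)=Z[\ang{\id,\vec M}]^* .
\end{equation}
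We argue by simultaneous induction on trees. In each case the stored arguments on the two sides agree,
because $|Z^*|=Z$.

\emph{Types, and normal trees other than $\up$.} By the definitions in Section~\ref{sec:comp} and
\eqref{eq:fam}, the left side is the same constructor applied to $|\tau'|^*.\code$ or $\rfy|u'|^*$ for the
children $\tau'$ and $u'$. The induction hypothesis concludes. For instance,
$\rfy|\shut(u)|^*=\shut(\rfy|u|^*)=\shut(u)$.

\emph{The case $\up(\tau,e)$.} By induction $|e|^*=\rfl e$ and $|\tau|^*.\code=\tau$. If the root of $\tau$
is a positive former or $\Uni$, then $\rfy\rfl e=\up(\tau,e)$ by definition. If $\tau=\El(\up(\Uni,e'))$,
the hypothesis for $e'$ gives $|\tau|^*=\El(\rfl e')$, and the same equation holds by
Lemma~\ref{lem:uni}.

\emph{Variables.} By definition $\vz^*=\rfl\vr$. Restrict along $\{\alpha\}\circ\pi_i$ and use
Lemma~\ref{lem:nat}.

\emph{The case $\open(e;r)$.} By Lemma~\ref{lem:box} and the induction hypothesis,
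$\open(|e|)^*=|e|^*=\rfl\open(e;\id)$. By Lemma~\ref{lem:nat}, restricting along $r$ gives
$|\open(e;r)|^*=\rfl\open(e;r)$.

\emph{The other negative eliminations.} We have
\[
  |\kw{app}(e,u)|^*=(\rfl e)(\id,|u|^*)=\rfl\kw{app}(e,\rfy|u|^*)=\rfl\kw{app}(e,u),
\]
and the last $\rfl$ is taken at the correct semantic type by \eqref{eq:fam}. The cases $\kw{fst}$,
$\kw{snd}$ and $\kw{dec}$ are read off from the definition of $\rfl e$ in the same way.

\emph{The case $\kw{elim}(\tau,\vec u,e)$.} By induction $|e|^*=\kw{ne}(e)$, so the second clause of
Lemma~\ref{lem:elim} applies. By \eqref{eq:fam} it yields
$\rfl\kw{elim}(|\tau|^*.\code,(\rfy|u_j|^*)_j,e)=\rfl\kw{elim}(\tau,\vec u,e)$.
\end{proof}

\begin{thm}[Normalization]\label{thm:norm}
For every signature, the decoding maps
\[
  \Nf(\Delta,A)\to\Tm(\Delta,A),\qquad \NfTy(\Delta)\to\Ty(\Delta)
\]
are bijections, with inverses $\kw{nf}$ and $\kw{nfty}$. If the signature is decidable, then trees
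representing $\kw{nf}(M)$ and $\kw{nfty}(A)$ can be computed from well-formed expressions for $M$ and $A$.
\end{thm}
\begin{proof}
The equation $|Z^*|=Z$ shows that $\kw{nf}$ and $\kw{nfty}$ are right inverses to decoding, and
Lemma~\ref{lem:tight} shows that they are left inverses. For a decidable signature the derivable judgments
are recursively enumerable. Hence so are the trees, with their stored arguments given by expressions.
Search for a tree together with a derivation that it decodes to the input. The search ends by
surjectivity, and its result lies in the right class by injectivity.
\end{proof}

\subsection{Corollaries of normalization}

The next two results place no condition on the signature.

\begin{cor}\label{cor:inj}
If $K(\vec Z)=K'(\vec Z')$, where $K$ and $K'$ are type formers (including $\Uni$ and $\El$) or code
formers, then $K=K'$ and $\vec Z=\vec Z'$. In particular, $\Box_\mu A=\Box_\nu B$ implies $\mu=\nu$ and
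$A=B$.
\end{cor}
\begin{proof}
Apply the constructors $K$ and $K'$ to trees for the normal forms of the arguments. The resulting trees
have the same decoding, so they are equivalent. Now use Lemma~\ref{lem:inv}.
\end{proof}

\begin{cor}
The set $\Tm(\one.\kappa,\Bool)$ has exactly the two elements $\kw{tt}$ and $\kw{ff}$.
\end{cor}
\begin{proof}
A thinning out of a context without variables has a codomain without variables. By induction, there are no
neutral trees in such contexts. By Corollary~\ref{cor:inj}, the only normal trees of type $\Bool$ are then
$\kw{tt}$ and $\kw{ff}$. They have different skeletons.
\end{proof}

\section{Deciding conversion}\label{sec:dec}

Theorem~\ref{thm:norm} reduces conversion to the relation $\approx$, and Lemma~\ref{lem:inv} describes this
relation away from $\open$. We now describe it at $\open$ in terms of the mode theory.

\subsection{Cuts}

\begin{defi}
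Let $\mu:n\to m$ be strict and let $\Delta$ be a context at $n$, written as in \eqref{eq:cx}. A \emph{cut}
is a triple $c=(i,\xi,\alpha)$ with $0\le i\le l$ and $\alpha:\xi\mu\Rightarrow\kappa_{\ge i}$. A morphism
$(i,\xi,\alpha)\to(i',\xi',\alpha')$ requires $i\le i'$ and is a 2-cell
$\beta:\xi\Rightarrow\kappa_{[i,i')}\xi'$ such that
\[
  \alpha=(\kappa_{[i,i')}*\alpha')\circ(\beta*\mu).
\]
The resulting category $\Cut_\mu(\Delta)$ depends only on $\mu$ and $\kappa_0,\dots,\kappa_l$.
\end{defi}

A cut determines a context $\Delta_c=\Delta_i.\xi$ and a thinning
$r_c=\{\alpha\}\circ\pi_i:\Delta\to\Delta_c.\mu$. By the formula for composition, morphisms $c\to c'$ are
exactly the thinnings $s:\Delta_{c'}\to\Delta_c$ with $(s.\mu)\circ r_{c'}=r_c$.

A full subcategory $\mathcal B\subseteq\mathcal C$ is \emph{final} if $c\downarrow\mathcal B$ is nonempty
and connected for every $c$. Restricting a diagram to a final subcategory does not change its
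colimit~\cite[IX.3]{Mac98}. We call a final full subcategory of $\Cut_\mu(\Delta)$ a \emph{basis}, and its
objects \emph{basic}. The whole category is always a basis. Let $N_\mu(\Theta)$ be the set of neutral forms
in $\Theta$ whose type has the form $\Box_\mu A$; this $A$ is unique by Corollary~\ref{cor:inj}.

\begin{lem}\label{lem:cut}
For any basis $\mathcal B$, the map $(c,e)\mapsto\open_\mu(e;r_c)$ is a bijection from
$\operatorname{colim}_{c\in\mathcal B}N_\mu(\Delta_c)$ to the set of neutral forms in $\Delta$ with root
$\open_\mu$.
\end{lem}
\begin{proof}
Let $\mathcal D$ be the category of pairs $(\Theta,r:\Delta\to\Theta.\mu)$, where a morphism
$(\Theta,r)\to(\Theta',r')$ is a thinning $s:\Theta'\to\Theta$ with $(s.\mu)\circ r'=r$. A slide in
$\open_\mu(e;r)$ occurs either inside $e$ or at the root. So the neutral forms in question are the colimit
of $N_\mu(\Theta)$ over $\mathcal D$. It suffices to show that the full subcategory of cuts is final in
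$\mathcal D$.

Let $r=(f,\vec\alpha)$, and let $\Theta$ have $k$ variables and last lock $\lambda_k$. Then
$c=(f(k),\lambda_k,\alpha_k)$ is a cut, and by \eqref{eq:thin} the thinning $r_k.\lambda_k$ is a morphism
$(\Theta,r)\to c$. Let $s$ be any morphism from $(\Theta,r)$ to a cut $c'$. The equation
$(s.\mu)\circ r_{c'}=r$ says that $s$ selects the same variables as $r$, that it has the same 2-cells
except for the last, and that its last 2-cell is a morphism $c\to c'$. Thus $s$ factors uniquely through
$c$. The comma category under $(\Theta,r)$ therefore has an initial object, and is connected.
\end{proof}

\subsection{The decision procedure}

By type checking we mean deciding whether an expression of the generalized algebraic theory, with all its
arguments written out, is well formed and has a given sort.

\begin{thm}\label{thm:dec}
Fix a decidable signature. Suppose that a basis is given for each strict modality and each list of locks,
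with membership uniformly decidable, and that one of the following holds.
\begin{enumerate}
\item[(a)] Every basis is a discrete category.
\item[(b)] Every basis has finitely many objects, there are finitely many 2-cells between any two
  modalities, and lists of these objects and 2-cells can be computed.
\end{enumerate}
Then conversion of terms, conversion of types and type checking are decidable.
\end{thm}
\begin{proof}
We use two subroutines. First, we can \emph{match} a type: its normal type shows whether it has the form
$\Uni$, $K(\vec Z)$ or $\El(\hat K(\vec Z))$, and supplies the arguments, which are unique by
Corollary~\ref{cor:inj}. Second, we can \emph{rebase} a tree $\open(e;r)$ to an equivalent tree
$\open(e';r_b)$ with $b$ basic. To do so, pass to a cut as in Lemma~\ref{lem:cut}, search for a morphism
from it to a basic cut, and slide.

By recursion on a skeleton $\sigma$ we define the following procedures.
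\begin{itemize}
\item $\kw{Eq}_\sigma$ decides $\approx$ for two trees with skeleton $\sigma$ in the same context. Normal
  trees are assumed to have the same type; neutral trees are not.
\item $\kw{List}_\sigma$, defined only under (b), takes a context and, for normal trees, a type. It returns
  a finite list of trees meeting every class with skeleton $\sigma$.
\end{itemize}
Once $\kw{Eq}_\sigma$ is available, we can \emph{compare} a type tree or normal tree $t$ of skeleton
$\sigma$ with an arbitrary type or term $Z$ of the same sort. To decide $|t|=Z$, compute a tree for $Z$,
reject if its skeleton is not $\sigma$, and otherwise run $\kw{Eq}_\sigma$. This is correct by
Theorem~\ref{thm:norm} and Lemma~\ref{lem:inv}. It uses no skeleton other than $\sigma$, however large $Z$
is.

\emph{$\kw{Eq}_\sigma$ when the root is not $\open$.} We apply Lemma~\ref{lem:inv}. Variables are equal when
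their positions and 2-cells are. Type trees have no hidden arguments. The hidden arguments of a normal tree
are determined by its type, by Corollary~\ref{cor:inj}. For neutral trees we first test the neutral
children. If these are equivalent then they have the same type, which determines the hidden arguments. In
all cases we test the remaining children from left to right. When the earlier children are equivalent, the
next two have the same context and, if they are normal trees, the same type.

\emph{$\kw{Eq}_\sigma$ when $\sigma=\open_\mu(\sigma')$.} Rebase both trees, obtaining $(b_0,e_0)$ and
$(b_1,e_1)$. Under (a) the colimit in Lemma~\ref{lem:cut} is a disjoint union, so we test $b_0=b_1$ and run
$\kw{Eq}_{\sigma'}$.

Under (b) we build a finite graph. Its vertices are the pairs $(b,e)$ where $b$ is basic, $e$ is returned by
$\kw{List}_{\sigma'}$ in $\Delta_b$, and the type of $e$ matches $\Box_\mu$. We add $(b_0,e_0)$ and
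$(b_1,e_1)$ as vertices. Join $(b,e)$ to $(b',e')$ if $e[s]\approx e'$ for some morphism $s:b\to b'$,
possibly an identity. There are finitely many morphisms to try, and $\kw{Eq}_{\sigma'}$ decides each. A
zigzag in the colimit stays within the skeleton $\sigma'$, and each class with that skeleton has a
representative among the vertices. So the two trees are equivalent exactly when their vertices are
connected.

\emph{$\kw{List}_\sigma$ for type trees.} Enumerate the children from left to right, each in the context
and at the type determined by the earlier ones.

\emph{$\kw{List}_\sigma$ for neutral trees.} There are finitely many variables $\vr_i^\alpha$. For
$\open_\mu(\sigma')$, return $\open_\mu(e;r_b)$ for each basic $b$ and each $e$ listed in $\Delta_b$ whose
type matches $\Box_\mu$. For any other root, enumerate the neutral child and keep those trees whose type
matches the former being eliminated. Matching supplies the hidden arguments, and we enumerate the other
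children from left to right.

\emph{$\kw{List}_\sigma$ for normal trees of type $A$.} For $\up(\tau,e)$, enumerate $\tau$ and $e$. Keep
the pairs in which $\tau$ is inert and $|\tau|$ equals both $A$ and the type of $e$. Both tests are
comparisons with the child $\tau$. For any other root, match $A$ against the type that the root introduces,
and return nothing if this fails. Otherwise matching supplies the hidden arguments, and we enumerate the
children from left to right. Only $\kw{refl}(u)$ has a further side condition: if $A=\Id(A',M,N)$ we need
$|u|=M$ and $|u|=N$. These are comparisons with the child $u$.

The lists meet every class, since rebasing and replacing a child by an equivalent tree both preserve the
class of a tree. Every recursive call is at the skeleton of a child, so the procedures terminate. To decide
conversion, compute a tree for one side and compare it with the other.

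Finally, contexts are compared entry by entry using Lemma~\ref{lem:cx}. The sorts of the theory are indexed
only by contexts and types, so equality of sorts is decidable. An operation applied to expressions is well
formed exactly when those expressions are well formed and have the required sorts, and its sort is then
determined. Type checking therefore proceeds by recursion on expressions.
\end{proof}

\begin{rem}\label{rem:free}
If the bases are discrete then the quotient can be dispensed with. By Lemmas~\ref{lem:inv}
and~\ref{lem:cut} and induction on skeletons, every class contains exactly one tree in which each $\open$
uses a basic cut.
\end{rem}

\subsection{Instances}

\begin{cor}\label{cor:matt}
If every strict modality has a left adjoint in $\M$, then there are bases consisting of one object and its
identity. If moreover the signature is decidable, then conversion and type checking are decidable. In
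particular, \MATT{} enjoys normalization over every mode theory, and has decidable type checking over every
decidable signature.
\end{cor}
\begin{proof}
Let $\lambda\dashv\mu$ with counit $\epsilon:\lambda\mu\Rightarrow1$, and consider the cut
$(l,\kappa_l\lambda,\kappa_l*\epsilon)$. A morphism to it from $(i,\xi,\alpha)$ is a 2-cell
$\beta:\xi\Rightarrow\kappa_{\ge i}\lambda$ with $\alpha=(\kappa_{\ge i}*\epsilon)\circ(\beta*\mu)$. There
is exactly one, the mate of $\alpha$. So this cut is terminal, and forms a discrete basis by itself. In a
decidable signature an adjunction can be found by search, so Theorem~\ref{thm:dec}(a) applies.
\end{proof}

For these bases, the trees of Remark~\ref{rem:free} are the expected normal forms for \MATT{}: the node
$\open(e;r_b)$ is $e@\lambda$, with $e$ neutral in $\Delta.\lambda$.

The next result needs no adjoints. The mode theory for guarded recursion~\cite{GKNB21} is the
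poset-enriched category generated by $\ell:t\to t$, $\gamma:t\to s$ and $\delta:s\to t$, subject to
\[
  \gamma\delta=1,\qquad \gamma\ell=\gamma,\qquad \delta\gamma\le1,\qquad 1\le\ell .
\]

\begin{cor}\label{cor:finite}
Suppose that $\M$ is finite, or is the mode theory for guarded recursion. Then conversion and type checking
are decidable for any decidable choice of $\St$, and in particular when every modality is strict.
\end{cor}
\begin{proof}
We apply Theorem~\ref{thm:dec}(b) with all cuts basic. The finite case is immediate.

For guarded recursion, the two equations form a terminating rewriting system without overlaps. Its normal
forms are $1_s$ and $\gamma$, to which we give degree $0$, and $\ell^n$, $\ell^n\delta$ and
$\ell^n\delta\gamma$, to which we give degree $n$. Consider the whiskered generators
$\zeta\delta\gamma\zeta'\le\zeta\zeta'$ and $\zeta\zeta'\le\zeta\ell\zeta'$. If $\zeta$ ends in $\gamma$,
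they are equalities. Otherwise $\zeta=\ell^n$, and neither lowers the degree. There are finitely many
modalities of each degree, so the order is decidable by a finite search. Moreover
$\deg\xi\le\deg(\xi\mu)$, so $\xi\mu\le\kappa$ implies $\deg\xi\le\deg\kappa$. Hence there are finitely
many cuts, and we can list them.
\end{proof}

\begin{exa}
Guarded recursion is not covered by condition (a). The cuts of $\one.\ell$ for $\mu=\ell$ are given by
$\xi\in\{\delta\gamma,1,\ell\delta\gamma\}$. They form a span $1\ge\delta\gamma\le\ell\delta\gamma$, which is
connected and has no terminal object.
\end{exa}

\subsection{Undecidability}

Some hypothesis beyond decidability of the signature is needed in Theorem~\ref{thm:dec}. Fix a strict
modality $\mu:n\to m$ and modalities $\nu,\nu':m\to o$ and $\kappa:n\to o$. Let $\mathcal E$ be the category
of tuples
\[
  z=(\xi:m\to o,\quad \beta:\nu\Rightarrow\xi,\quad \beta':\nu'\Rightarrow\xi,\quad
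  \alpha:\xi\mu\Rightarrow\kappa),
\]
whose morphisms are the 2-cells between first components that commute with the other three. In the context
\[
  \Delta=\one.(\nu\mid\Pi_1(\Bool,\Box_\mu\Bool)).(\nu'\mid\Bool).\kappa
\]
each $z$ gives a term of type $\Bool$:
\[
  M_z=\bigl|\open_\mu\bigl(\kw{app}(\vr_1^\beta,\up(\Bool,\vr_2^{\beta'}));\,r_{(2,\xi,\alpha)}\bigr)\bigr| .
\]

\begin{lem}\label{lem:conn}
We have $M_z=M_{z'}$ if and only if $z$ and $z'$ lie in the same connected component of $\mathcal E$.
\end{lem}
\begin{proof}
Apply $\up(\Bool,-)$ to the two neutral trees. By Theorem~\ref{thm:norm} and Lemmas~\ref{lem:inv}
and~\ref{lem:cut}, the terms are equal exactly when the corresponding pairs $(c,e)$ are connected in the
category of elements of $c\mapsto N_\mu(\Delta_c)$. Morphisms of cuts preserve skeletons, and they preserve
the positions of the two variables. So the pairs in which $e$ has the form
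$\kw{app}(\vr_1^\beta,\up(\Bool,\vr_2^{\beta'}))$ make up a union of components. Their cuts have index $2$,
and each such $e$ is alone in its class since it contains no $\open$. The full subcategory on these pairs is
thus isomorphic to $\mathcal E$.
\end{proof}

\begin{thm}\label{thm:undec}
There are decidable signatures with one strict modality for which conversion and type checking are
undecidable. The mode theory can be chosen either
\begin{enumerate}
\item to be a finitely presented poset-enriched category, or
\item to have finitely many modalities, and finitely many cuts of every context.
\end{enumerate}
Thus neither finiteness hypothesis of Theorem~\ref{thm:dec}(b) can be dropped.
\end{thm}
\begin{proof}
There is a monoid $G$ with undecidable word problem, presented by a finite alphabet $L$ and finitely many
equations $x_j=y_j$ between nonempty words~\cite{Pos47}. In both cases we use three distinct modes $n,m,o$
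and take $\St=\{\mu\}$.

(1) Enlarge $L$ to $L'$ by a new letter $h_j$ for each equation. The generating modalities are
$\mu:n\to m$, a modality $a:m\to m$ for each $a\in L'$, and $\nu,\nu',\theta:m\to o$. The relations are
\[
  a\mu=\mu,\quad \nu a=\nu,\quad \nu'a=\nu',\qquad
  h_j\le x_j,\quad h_j\le y_j,\quad \nu\le\theta,\quad \nu'\le\theta .
\]
The modalities $m\to m$ are the words over $L'$. We have $w\le w'$ exactly when $w'$ arises from $w$ by
replacing some occurrences of letters $h_j$ by $x_j$ or $y_j$. The modalities $m\to o$ are the $\theta w$,
ordered as the words are, together with $\nu$ and $\nu'$, which are incomparable and lie below every
$\theta w$. The remaining non-identity modalities are $\mu$ and $\nu\mu,\nu'\mu\le\theta\mu$. This mode
theory is decidable.

Take $\kappa=\theta\mu$. Then $\mathcal E$ is the poset of words over $L'$. Its connected components form
the monoid presented by $h_j=x_j$ and $h_j=y_j$, which is $G$.

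(2) Let $E$ be the decidable set of pairs $(w_0,w_1)$ of words over $L$ that are equal or differ by one use
of an equation. The category $\M(m,o)$ has five objects $\nu,\nu',\theta,\xi_0,\xi_1$. Its non-identity
arrows are as follows, for $i=0,1$:
\begin{itemize}
\item one arrow $d_i:\theta\Rightarrow\xi_i$;
\item exactly one arrow from $\nu'$ to each of $\theta$, $\xi_0$ and $\xi_1$;
\item an arrow $\nu\Rightarrow\theta$ for each element of $E$ and an arrow $\nu\Rightarrow\xi_i$ for each
  word, with $d_i\circ(w_0,w_1)=w_i$.
\end{itemize}
Let $\M(n,m)=\{\mu\}$, $\M(n,o)=\{\kappa\}$ and the three endomorphism categories be terminal, and let the
other hom-categories be empty. Horizontal composition is then forced. This is a decidable 2-category, and
each context has finitely many cuts. The category $\mathcal E$ is the subdivision of the bipartite graph on
two copies of the set of words with edge set $E$. Two words in the first copy are connected exactly when
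they are equal in $G$.

In both cases Lemma~\ref{lem:conn} reduces the word problem of $G$ to conversion. By
Corollary~\ref{cor:inj}, $\kw{refl}(M_z)$ has type $\Id(\Bool,M_z,M_{z'})$ exactly when $M_z=M_{z'}$, so
type checking is undecidable as well.
\end{proof}

\section{Related work}

The closest work is Gratzer's normalization theorem for \MTT{}~\cite{Gra26}. We follow its plan of a glued
model, an initial environment and a final induction on normal forms, and its treatment of the connectives
of \MTT{}. That proof is carried out in a synthetic internal language, while ours is external. Both descend
from the categorical accounts of normalization by evaluation in \cite{AHS95,Fio02} and from Coquand's
treatment of universes~\cite{Coq19}.

\subsubsection*{Strict modalities}
Dependent right adjoints were introduced by Birkedal et al.~\cite{BCM20}, building on Clouston's Fitch-style
calculi~\cite{Clo18}. They name calculi with several interacting modalities, and guarded recursion in
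particular, as a goal. Normalization for a single modality is proved by Gratzer, Sterling and
Birkedal~\cite{GSB19} for an idempotent comonad, and by Hu, Jang and Pientka~\cite{HJP23} for the systems K,
T, K4 and S4. Valliappan, Ruch and Tom\'e Corti\~nas~\cite{VRT22} treat simply typed calculi using
order-preserving embeddings of contexts with locks, of which our thinnings are a 2-categorical analogue.

A discrete basis plays the role that parametric adjoints play in \textsf{FitchTT}~\cite{GCK22}: it supplies a
best context for the premise of the eliminator. \textsf{FitchTT} adds such contexts as new primitives, and
our theorems do not address these. They do cover its variant with ordinary left adjoints, which is an
instance of \MATT{}~\cite{Shu23}.

\subsubsection*{Decidability}
The clauses of $\kw{Eq}$ away from $\open$ follow the bidirectional comparison of Altenkirch and
Kaposi~\cite{AK17}. Annotating terms with their types to obtain a well-founded measure is an idea used by
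Dowek, Huet and Werner~\cite{DHW}, who attribute marked terms to de Vrijer. Theorem~\ref{thm:undec} is
similar in spirit to the result of Dawson, Par\'e and Pronk~\cite{DPP03} that freely adding adjoints to a
category can make equality of 2-cells undecidable. There too the cause is a zigzag relation. In our examples
the 2-category stays decidable, and the zigzags come from the type theory.

\section{Conclusions and future work}

Normalization for \MTT{} extends to arbitrary strict modalities (Theorem~\ref{thm:norm}). Decidability
extends when the categories of cuts are well behaved (Theorem~\ref{thm:dec}), and it can fail otherwise
(Theorem~\ref{thm:undec}).

The conditions of Theorem~\ref{thm:dec} are sufficient, but we do not have an exact description of the
signatures with decidable conversion. Our procedures also rely on exhaustive search, and an efficient version
remains to be designed. Finally, we have kept the single weak universe of \cite{Gra26}; hierarchies of strict
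universes are left for future work.

\end{document}
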